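\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{si}[thm]{Situation}
\newtheorem{defn}[thm]{Definition}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\rS}{{\rm S}}
\newcommand{\MS}{\mathcal{M}_{g,1}^{\rm S}}
\newcommand{\ep}{\epsilon}
\newcommand{\fr}[1]{\langle #1\rangle}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title{Pointed curves determined by their Weierstrass semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The pointed curves of genus $g$ with a prescribed {\it Weierstrass semigroup} $\rS$ form a locally closed subset $\MS$ of $\mathcal M_{g,1}$. We construct semigroups of arbitrarily large genus for which this subset is a single point, so that the gap sequence at one point determines the curve. In particular the codimension of $\MS$ can take the largest conceivable value $3g-2$, contrary to a conjecture of Pflueger. Our curves are cyclic covers of an explicit curve of genus two, and the main step is to show that the semigroup by itself forces the cover to be cyclic.
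\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The {\it Weierstrass semigroup} $\rS(C,p)$ of a pointed curve is the set of pole orders of functions regular away from $p$. Prescribing it cuts out a locally closed subset $\MS$ of the $(3g-2)$-dimensional space $\mathcal M_{g,1}$. Hurwitz asked when this subset is nonempty. In this paper we ask how small it can be when it is nonempty. Equivalently, we ask how much of a curve can be recorded in a single gap sequence. The answer is that all of it can.

\medskip
The dimension of $\MS$ has been studied mainly through general estimates. Eisenbud and Harris \cite{EH} realized the primitive semigroups of weight at most $g-2$ in the expected codimension. Pflueger \cite{Pfl} bounded the codimension by the {\it effective weight}, and his bound was sharpened in \cite{CFSV}. Stevens \cite{Ste} computed the dimension for all $g\le 7$. Pflueger also conjectured, speculatively and allowing for an additive constant, that no component of any $\MS$ has codimension greater than $2g$ \cite[\S1.1]{Pfl}.

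The constant $2$ can be exceeded using complete intersection semigroups, whose moduli are described in \cite{AM,CM}. For large pairwise coprime $p_1,p_2,p_3$, the curves with semigroup $\langle p_1p_2,p_1p_3,p_2p_3\rangle$ are given by two equations with about $g/6$ free coefficients each. Such coefficients are the real difficulty. The usual constructions of special curves come with equations that can be perturbed or branch points that can be moved, and we know of no earlier example in positive genus in which $\MS$ has even an isolated point. Our main results are as follows.

\begin{thm}\label{thm:main1}(Theorem~\ref{thm:final} with $d=0$.)
There are numerical semigroups $\rS$ of arbitrarily large genus with the following property. Over every algebraically closed field of characteristic zero, there is up to isomorphism exactly one pointed curve with Weierstrass semigroup $\rS$. This curve is defined over $\QQ$.
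\end{thm}

\begin{thm}\label{thm:main2}(Theorem~\ref{thm:final}.)
For every $d\ge0$ there are numerical semigroups $\rS$ of arbitrarily large genus for which $\MS$ is an irreducible rational variety of dimension $d$. All of its members are cyclic covers of one fixed curve of genus two.
\end{thm}

Theorem~\ref{thm:main1} has the following consequences.

\begin{cor}\label{cor:main}
Let $\rS$ be as in Theorem~\ref{thm:main1}.
\begin{enumerate}
\item $\MS$ has codimension $3g-2$. Thus Pflueger's conjecture is false, and it remains false if $2g$ is replaced by $cg+c'$ with any $c<3$.
\item In the negative-weight miniversal deformation of the monomial curve of $\rS$, the smooth fibers lie over a single $\mathbb G_m$-orbit.
\item In all but finitely many positive characteristics, there is again exactly one pointed curve with semigroup $\rS$.
\end{enumerate}
\end{cor}

The genera we obtain are enormous, and we make no attempt to bound them. We do not determine the scheme structure of $\MS$.

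\subsection*{Roadmap}
Section~\ref{sec:background} expresses the semigroup of a cyclic cover in terms of its branch data and of divisor classes on the target. It also introduces a curve of genus two that is determined by the multiples of one divisor class ({\bf Proposition~\ref{prop:base}}).

Section~\ref{sec:digits} is combinatorial. Its main result, {\bf Proposition~\ref{prop:rigid}}, says that a certain filtered subgroup of $\ZZ/(2^r-1)$ carries no nonzero partial homomorphisms. The idea of removing deformations by passing to invariants of a finite group is modeled on Schlessinger's rigidity theorem for quotient singularities \cite{Sch}.

In section~\ref{sec:covers} we build cyclic covers with this subgroup as character group. Their branch divisors are split into many pieces of degree two, each with its own local monodromy and none moving in a pencil. In section~\ref{sec:recovery} we show that any curve with the same semigroup is a cyclic cover of a curve of genus two ({\bf Theorem~\ref{thm:cyclic}}), and we then recover the target and the branch divisor ({\bf Proposition~\ref{prop:pin}}). Appendix~\ref{sec:appendix} contains the computations in genus two.

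\subsection{Conventions}
We work over an algebraically closed field $\kk$ of characteristic zero. Curves are smooth, projective and connected, and $\MS$ has its reduced structure. We write $\fr{t}\in[0,1)$ for the fractional part of $t\in\mathbb R$ or $t\in\mathbb R/\ZZ$.

\section{Background}\label{sec:background}

\subsection{Cyclic covers of a curve of genus two}
Let $B$ be a curve of genus two and $q$ a Weierstrass point of $B$. For $\xi\in\Jac(B)$, let $W(\xi)$ be the set of $n\ge0$ such that $\xi=[Z-nq]$ for some effective divisor $Z$ of degree $n$ not containing $q$. Set $\ep(\xi)=\min W(\xi)$. By Riemann--Roch, $W(\xi)$ is
\[
\{0,2,4,5,6,\dots\},\qquad\{1,3,4,5,\dots\},\qquad\text{or}\qquad\{2,3,4,\dots\},
\]
according as $\ep(\xi)$ is $0$, $1$ or $2$. No two of these sets are translates of each other. The sequence $(\ep(n\xi))_{n\ge1}$ is the {\it multiplication profile} of $\xi$, a notion due to Cotterill, Pflueger and Zhang \cite[\S4]{CPZ}.

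Let $(C,p)\to(B,q)$ be a cyclic cover of degree $N$, totally ramified at $p$, with function fields $L\supset K$. The eigenspaces of the Galois group on $L$ are $K$-lines, and they are distinguished by the residue modulo $N$ of the pole orders at $p$ of their elements. Fix a group $G$ and an isomorphism $\rho:G\to\ZZ/N$, and let $L_x$ be the eigenspace with residue $\rho(x)$.

For $0\ne f\in L_x$, let $\dv f$ denote the $\QQ$-divisor $\frac1N\dv(f^N)$ on $B$. Its coefficient at $P$, taken modulo $\ZZ$, depends only on $x$. It defines a character $\theta_P:G\to\QQ/\ZZ$, the {\it type} of $P$. We can write
\[
\dv f=\sum_{P\ne q}\fr{\theta_P(x)}P+Z-(a(x)+\deg Z)\,q,\qquad a(x):=\sum_{P\ne q}\fr{\theta_P(x)},
\]
with $Z$ integral and supported away from $q$. The class $\Lambda(x):=[Z-(\deg Z)q]$ does not depend on $f$. We call $a(x)$ the {\it age} of $x$. The next lemma is a form of the eigensheaf description of the semigroup in \cite{MP} and \cite[\S2.2]{CPZ}.

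\begin{lem}\label{lem:cover}
With this notation:
\begin{enumerate}
\item $\rS(C,p)=\bigsqcup_{x\in G}N\cdot\big(a(x)+W(\Lambda(x))\big)$. In particular, $\rS(C,p)$ and $\rho$ determine every $a(x)$ and every $\ep(\Lambda(x))$.
\item $\Lambda(x+y)-\Lambda(x)-\Lambda(y)=\sum_{P\ne q}\big(\fr{\theta_P(x)}+\fr{\theta_P(y)}-\fr{\theta_P(x+y)}\big)[P-q]$.
\item The cover is determined by the types of the points $P\ne q$ together with the value of $\Lambda$ at one generator of $G$.
\end{enumerate}
\end{lem}

\begin{proof}
The ring $\OO(C\setminus p)$ is the sum of its eigenspaces. An element $f\in L_x$ lies in this ring exactly when $Z\ge0$, and its pole order is $N(a(x)+\deg Z)$. This gives (1). Multiplying two eigenfunctions gives (2). The data in (3) determine $\dv(f^N)$ for a generator $f$ of $L/K$, up to $N$ times a principal divisor.
\end{proof}

\subsection{Recovering types from ages}
The use of $L(1,\chi)\ne0$ in the following lemma is classical; compare \cite{KR}.

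\begin{lem}\label{lem:types}
Let $n,n'$ be functions from the nonzero characters of $G$ to $\ZZ_{\ge0}$, with $n(\theta)n(-\theta)=0$ for every $\theta$. If $\sum_\theta n(\theta)\fr{\theta(x)}=\sum_\theta n'(\theta)\fr{\theta(x)}$ for all $x\in G$, then $n=n'$.
\end{lem}

\begin{proof}
Identify $G$ and its dual with $\ZZ/N$, and set $b=n'-n$. Then $\sum_m b(m)\fr{jm/N}=0$ for all $j$. Subtract the equation for $-j$ and use the expansion
\[
\fr t-\fr{-t}=-\frac2\pi\sum_{k\ge1}\frac{\sin 2\pi kt}{k}.
\]
We find that the odd function $\beta(j)=\sum_m b(m)\sin(2\pi jm/N)$ satisfies $\sum_k\beta(kj)/k=0$ for all $j$.

The operators $T_k:\beta(j)\mapsto\beta(kj)$ on odd complex-valued functions on $\ZZ/N$ commute, so they can be put in triangular form simultaneously. Each diagonal entry, as a function of $k$, is completely multiplicative, periodic and odd. Hence it is a nonprincipal Dirichlet character $\chi$. The series $\sum_kT_k/k$ converges because $\sum_{k\bmod N}T_k=0$, and its diagonal entries are the numbers $L(1,\chi)\ne0$. So $\beta=0$, that is, $b$ is even.

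Since $n$ vanishes at $m$ or at $-m$, it follows that $b\ge0$. The equation for $j=1$ now gives $b=0$.
\end{proof}

\subsection{The target curve}
From now on $B$ is the curve
\[
Y^2=(7X^2-36X+36)^2-24X(X-1)(X-2)(X-3)(X-6),
\]
$q$ is its point at infinity, and $\eta=[(0,36)-q]$. We prove the following in Appendix~\ref{sec:appendix}.

\begin{prop}\label{prop:base}
The curve $B$ has genus two, and $\eta$ has infinite order. Let $B'$ be a curve of genus two with a Weierstrass point $q'$. If $\eta'\in\Jac(B')$ satisfies $\ep(n\eta')=\ep(n\eta)$ for $1\le n\le64$, then there is a unique isomorphism $(B',q')\to(B,q)$ taking $\eta'$ to $\eta$.
\end{prop}

For $n\ne0$, let $D(n)$ be the unique effective divisor of degree two with $[D(n)-2q]=n\eta$. These divisors are distinct and defined over $\QQ$. By Faltings' theorem \cite{Fal}, $B(\QQ)$ is finite. So we may fix $n_0\ge32$ such that $D(n)$ is a pair of conjugate quadratic points whenever $|n|\ge n_0$. For such $n$ the divisors $D(n)$ are reduced, avoid $q$, and are pairwise disjoint, and $\ep(n\eta)=2$.

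\section{Binary expansions and a rigidity statement}\label{sec:digits}

\begin{si}\label{si:parameters}
Fix $d\ge0$, and let $s$ be sufficiently large in terms of $d$ and $n_0$. Choose distinct primes $s_1,\dots,s_{20}\in[s,2s]$, and set
\begin{gather*}
r=\prod_l s_l,\qquad M=2^r-1,\qquad \Delta=\prod_l(2^{s_l}-1),\qquad N=M/\Delta,\\
\lambda=40s,\qquad H=50\lambda^2,\qquad \nu=s^{13}.
\end{gather*}
The factors of $\Delta$ are pairwise coprime and divide $M$. Let $G=\Delta\ZZ/M\ZZ$. It is cyclic of order $N$, with generator $\Delta<2^\lambda$.
\end{si}

\subsection{Digits}
We call elements of $\ZZ/r$ {\it positions}. Each $x\in\ZZ/M$ is uniquely $\sum_i x_i2^i$ with digits $x_i\in\{0,1\}$ not all equal to $1$. We identify $x$ with the set $\{i:x_i=1\}$, so that disjoint unions are sums as long as they omit some position. The {\it weight} of $x$ is its residue modulo $\Delta$, and $G$ consists of the sets of weight zero. Define
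\[
\ell(x)=\sum_ix_i,\qquad h(x)=3\ell(x)+x_0,\qquad G_n=\{x\in G:h(x)\le n\},
\]
\[
u_i(x)=\fr{2^{-1-i}x/M}=0.x_ix_{i-1}x_{i-2}\ldots\quad\text{(in base two)}.
\]
Here $2^{-1}$ is the inverse of $2$ modulo $M$. Each $u_i$ is additive modulo $1$. Moreover $\sum_iu_i(x)=\ell(x)$ and $2u_i(x)-u_{i-1}(x)=x_i$, and $x_i=1$ exactly when $u_i(x)\ge\frac12$.

Adding or subtracting a power of $2$ increases the number of (cyclic) runs of ones by at most one. The next lemma says when a run survives addition.

\begin{lem}\label{lem:run}
Suppose $y$ has a zero at position $i$ and ones at $i+1,\dots,i+n$. If $z$ has zeros at all of $i,\dots,i+n$, then $y+z$ has ones at $i+1,\dots,i+n$. If $z$ has ones at all of $i,\dots,i+n$, then $y+z$ has ones at $i+2,\dots,i+n$.
\end{lem}

\begin{proof}
For $1\le j\le n$ we have $1-2^{-j}\le u_{i+j}(y)<1-2^{-j-1}$. In the first case $u_{i+j}(z)<2^{-j-1}$, so the sum lies in $[\frac12,1)$. In the second case $u_{i+j}(z)\ge1-2^{-j-1}$, so for $j\ge2$ the sum lies in $[\frac32,2)$.
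\end{proof}

\begin{lem}\label{lem:U}
For every $y\in\ZZ/M$ there is a set $U(y)$ of at most $2H$ positions such that
\[
h(y+z)\ge\min\{h(y)+h(z),H\}
\]
whenever $z$ is disjoint from $U(y)$ and $\ell(z)\le H$.
\end{lem}

\begin{proof}
If $\ell(y)\le H$, take $U(y)=y$. Otherwise choose $H$ ones of $y$ that form the lower ends of runs, together with the zero just below each of these runs, and apply Lemma~\ref{lem:run}.
\end{proof}

\begin{lem}\label{lem:short}
If $0\ne c\in G$, then $\ell(c)\ge3$, and $\ell(c+2^i)\ge3$ for every $i$.
\end{lem}

\begin{proof}
Work modulo $2^{s_l}-1$. A sum of one or two powers of $2$ is nonzero, which gives the first claim. Further, $2^j\equiv2^i$ forces $j\equiv i\pmod{s_l}$, and $2^j+2^{j'}\equiv2^i$ forces $j\equiv j'\pmod{s_l}$. As this holds for every $l$, the only set of weight $2^i$ with at most two elements is $\{i\}$.
\end{proof}

\subsection{A graph on the positions}
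Let $\Gamma_0$ be the graph on $\ZZ/r$ with edges $\{i,i+k\}$ for $3\le k\le3\nu+2$. We modify it as follows. Delete $2\nu$ edges $\{-1,j\}$. Delete also $3\nu+1$ disjoint edges whose endpoints are at distance more than $10\nu$ from $0$. Of these $6\nu+2$ endpoints, join $4\nu+2$ to $0$, and match the other $2\nu$ with the vertices $j$.

The result is a simple graph $\Gamma$ that contains all but $5\nu+1$ edges of $\Gamma_0$. Its degrees are
\begin{equation}\label{eq:degrees}
\deg(0)=10\nu+2,\qquad\deg(-1)=4\nu,\qquad\deg(i)=6\nu\ \text{ otherwise}.
\end{equation}

\begin{defn}
Two positions are {\it close} if they are adjacent in $\Gamma$ or at cyclic distance at most $2$. (In particular a position is close to itself.) A set is {\it scattered} if no two of its elements are close. A {\it block} is a scattered set of $\lambda$ positions. Two edges of $\Gamma$ are {\it remote} if no endpoint of one is close to an endpoint of the other.
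\end{defn}

\begin{lem}\label{lem:block}
For every $w\in\ZZ/\Delta$ and every set of at most $s^{18}$ positions, there is a block of weight $w$ disjoint from that set.
\end{lem}

\begin{proof}
Identify $\ZZ/r$ with $\prod_l\ZZ/s_l$. A {\it line in direction $l$} is obtained by fixing all coordinates but the $l$-th. There are at least $s^{19}$ disjoint lines in each direction. Choose, one at a time, $2s$ lines in each of the $20$ directions. We require each line to avoid the given set and all positions close to earlier lines. This excludes at most $s^{18}+O(\lambda s\nu)<s^{19}$ positions, so it is possible.

Any choice of one position from each line is a block. Modulo $2^{s_l}-1$, the lines in directions other than $l$ contribute a fixed amount to its weight, while those in direction $l$ contribute an arbitrary sum of $2s$ powers of $2$. Every residue is such a sum: start from a binary expansion with between $1$ and $s_l$ terms, and repeatedly replace $2^j$ by $2^{j-1}+2^{j-1}$. So we can prescribe the weight modulo each factor of $\Delta$ independently.
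\end{proof}

Whenever we choose blocks below, the positions to be avoided number $O(s^{15})$, so Lemma~\ref{lem:block} applies.

\subsection{Rigidity}
Note that $G_{12\lambda+1}=\{x\in G:\ell(x)\le4\lambda\}$. Condition (ii) below says that $\varphi$ is a partial homomorphism in the sense of Freiman.

\begin{prop}\label{prop:rigid}
Let $0\ne c\in G$, and let $\varphi:G_{12\lambda+1}\to\kk$ satisfy the following conditions.
\begin{enumerate}
\item[(i)] $\varphi(x)=0$ whenever $h(x+c)\le h(x)$.
\item[(ii)] Suppose that finite families $(x^\alpha)$ and $(y^\beta)$ in $G_{12\lambda+1}$ have the same sum $\sigma$, and that $\sum h(x^\alpha)$ and $\sum h(y^\beta)$ are both less than $\min\{h(\sigma+c),H\}$. Then $\sum\varphi(x^\alpha)=\sum\varphi(y^\beta)$.
\end{enumerate}
Then $\varphi=0$.
\end{prop}

\begin{proof}
Let $\Omega$ be the complement of $U(c)$.

\medskip
\noindent{\it Step 1. There is a function $\psi$ on subsets of $\Omega$ of size at most $3\lambda$ that is additive on disjoint unions and agrees with $\varphi$ on sets of weight zero.}

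In this step all sets lie in $\Omega$. By Lemma~\ref{lem:U}, condition (ii) applies to any two partitions of a set of size at most $10\lambda$ into members of $G_{12\lambda+1}$. For sets $y,y'$ of size at most $3\lambda$ and of equal weight $w$, put
\[
\partial(y,y')=\varphi(y\sqcup z)-\varphi(y'\sqcup z),
\]
where $z$ is a block of weight $-w$ disjoint from both.

This is independent of $z$. Indeed, if $y,y',z,z'$ are pairwise disjoint, apply (ii) to
\[
(y\sqcup z)+(y'\sqcup z')=(y\sqcup z')+(y'\sqcup z).
\]
The general case follows by comparing $y$ and $y'$ with a new block of weight $w$, and $z$ and $z'$ with a new block of weight $-w$. Clearly $\partial(y,y')+\partial(y',y'')=\partial(y,y'')$.

Next let $y_1,y_2$ be disjoint, of total size at most $3\lambda$ and of weights $w_1,w_2$. Let $b_1,b_2,z_1,z_2,z$ be disjoint blocks avoiding them, of weights $w_1,w_2,-w_1,-w_2,-w_1-w_2$. The relation
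\[
(y_1\sqcup y_2\sqcup z)+(b_1\sqcup z_1)+(b_2\sqcup z_2)=(b_1\sqcup b_2\sqcup z)+(y_1\sqcup z_1)+(y_2\sqcup z_2)
\]
gives
\begin{equation}\label{eq:additive}
\partial(y_1\sqcup y_2,b_1\sqcup b_2)=\partial(y_1,b_1)+\partial(y_2,b_2).
\end{equation}
Fix a block $b(w)$ of each weight $w$, and set $\psi^0(y)=\partial(y,b(w))$ for $y$ of weight $w$. By \eqref{eq:additive}, the quantity $\psi^0(y_1\sqcup y_2)-\psi^0(y_1)-\psi^0(y_2)$ depends only on $(w_1,w_2)$. Evaluating on three disjoint blocks shows that it is a $2$-cocycle on $\ZZ/\Delta$.

Since $H^2(\ZZ/\Delta,\kk)=0$, we can add a function of the weight to $\psi^0$ to obtain an additive function $\psi$. If $y$ has weight zero, then $\psi(y)=\psi(y)-\psi(\emptyset)=\partial(y,\emptyset)=\varphi(y)$.

\medskip
\noindent{\it Step 2. The function $\psi$ vanishes.}

For any position $i$, let $\Omega_i=\Omega\setminus(U(c+2^i)\cup\{i\})$. By Lemmas~\ref{lem:U} and \ref{lem:short},
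\begin{equation}\label{eq:nine}
h(c+2^i+Z)\ge9+h(Z)\qquad\text{for }Z\subset\Omega_i\text{ with }\ell(Z)\le4\lambda.
\end{equation}
For a block $z\subset\Omega_i$ of weight $-2^i$, put
\[
\psi_i=\varphi(\{i\}\sqcup z)-\psi(z).
\]
If $i\in\Omega$, then $\psi_i=\psi(\{i\})$. In general $\psi_i$ is independent of $z$. To see this, it suffices to compare disjoint choices $z,z'$. Choose a further block $b\subset\Omega_i$ of weight $2^i$, disjoint from both. As $h(\{i\})\le4$, inequality \eqref{eq:nine} lets us apply (ii) to
\[
(\{i\}\sqcup z)+(z'\sqcup b)=(\{i\}\sqcup z')+(z\sqcup b),
\]
and the independence follows from Step 1.

Now take disjoint blocks $z_1,z_2,z_3,b\subset\Omega_i\cap\Omega_{i+1}$ of weights $-2^i,-2^i,-2^{i+1},2^{i+1}$, and let $Z$ be their union. We have
\[
(\{i\}\sqcup z_1)+(\{i\}\sqcup z_2)+(z_3\sqcup b)=(\{i+1\}\sqcup z_3)+(z_1\sqcup z_2\sqcup b).
\]
Both sides equal $2^{i+1}+Z$, and on each side the values of $h$ add up to at most $8+h(Z)$. So (ii) applies, by \eqref{eq:nine} for $i+1$, and it gives $2\psi_i=\psi_{i+1}$. Going once around $\ZZ/r$, we get $(2^r-1)\psi_i=0$. Hence every $\psi_i$ is zero, and so is $\psi$.

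It follows that $\varphi$ vanishes on the subsets of $\Omega$ of weight zero and size at most $3\lambda$, and on all the sets $\{i\}\sqcup z$ above.

\medskip
\noindent{\it Step 3. The function $\varphi$ vanishes.}

Let $x=\{i_1,\dots,i_n\}\in G_{12\lambda+1}$ be nonempty. By (i) we may assume $h(x+c)>h(x)$. Put $w_j=2^{i_1}+\dots+2^{i_j}\bmod\Delta$, so that $w_n=0$. Choose $3n$ disjoint blocks $z_j,b_j,b'_j$ of weights $-2^{i_j},w_j,-w_j$, all contained in $\bigcap_j\Omega_{i_j}$ and avoiding $U(x+c)$. Set $b'_0=b'_n$. Then
\[
x+\sum_{j=1}^n(z_j\sqcup b_j\sqcup b'_{j-1})=\sum_{j=1}^n(\{i_j\}\sqcup z_j)+\sum_{j=1}^n(b_j\sqcup b'_j),
\]
and every term has weight zero.

Let $Z$ be the union of the blocks, so $\ell(Z)\le12\lambda^2$. On each side the values of $h$ add up to $h(x)+h(Z)<H$. By Lemma~\ref{lem:U}, this is less than $h(x+c+Z)$. So (ii) applies. By Step 2, $\varphi$ vanishes on every term other than $x$, and therefore $\varphi(x)=0$.
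\end{proof}

\section{A family of cyclic covers}\label{sec:covers}

\subsection{Labeling the graph}
Let $\alpha_1,\dots,\alpha_{2n_0+1}$ be the integers $n_0,\dots,3n_0$ in increasing order, and continue the sequence by $\alpha_j=\alpha_{j-1}+\alpha_{j-2}$. Then $\alpha_j\ge\frac32\alpha_{j-1}$ for $j\ge2n_0+2$.

We enumerate the edges of $\Gamma$ so that {\it any two edges whose indices differ by at most $4n_0+40$ are remote}. This is possible by the packing theorem of Sauer and Spencer \cite{SS}: two graphs on $v$ vertices, with maximum degrees $d_1$ and $d_2$, can be placed edge-disjointly on the same vertex set if $2d_1d_2<v$. Here $v\ge2\nu r$ is the number of edges of $\Gamma$. The first graph is non-remoteness, with $d_1=O(\nu^2)$, and the second is a power of a path, with $d_2\le 8n_0+80$.

Give the edges $e$, in this order, the {\it labels} $\kappa_e=\alpha_1,-\alpha_1,\alpha_2,-\alpha_2,\dots$. Give each vertex $i$ the label $\kappa_i=-\sum_{e\ni i}\kappa_e$.

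\begin{lem}\label{lem:labels}
The labels of the vertices and edges are pairwise distinct, and all have absolute value at least $n_0$.
\end{lem}

\begin{proof}
If two distinct edges are not remote, then their labels are $\pm\alpha_j$ and $\pm\alpha_{j'}$ with $j'\ge j+2n_0+20$, say. Hence $\alpha_{j'}\ge(\frac32)^{20}\alpha_j>1000\,\alpha_j$. So a nonempty signed sum of labels of pairwise non-remote edges is within one percent of its largest term, and in particular is nonzero.

Let $e(i)$ be the edge at $i$ whose label is largest in absolute value. Then $\kappa_i$ is within one percent of $-\kappa_{e(i)}$ and is not equal to it. Also $\kappa_{e(i)}=\pm\alpha_j$ with $j>2n_0+20$, a range in which consecutive terms have ratio at least $\frac32$. Thus $|\kappa_i|\ge n_0$, and $\kappa_i$ is not an edge label.

If $\kappa_i=\kappa_{i'}$ with $i\ne i'$, it follows that $e(i)=e(i')=\{i,i'\}$. But then $\kappa_i-\kappa_{i'}$ is a nonempty signed sum of labels of pairwise non-remote edges, a contradiction.
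\end{proof}

\subsection{The covers}
For each edge or vertex $m\ne0$ of $\Gamma$, put $D_m=D(\kappa_m)$. Let $\mathcal U\subset|D(\kappa_0)+dq|\cong\PP^d$ be the open set of reduced divisors that avoid $q$ and all these $D_m$. For $d=0$ it is the single point $D(\kappa_0)$. For $d\ge1$ it is nonempty, because $\ep(\kappa_0\eta)=2$ makes the linear system free of base points.

Choose $D_0\in\mathcal U$. By the definition of $\kappa_i$, there is a function $f_i$ on $B$ with zero divisor $D_i+\sum_{e\ni i}D_e$ and no pole other than $q$. Let $\mu_i$ be a positive integer congruent to $2^{-1-i}$ modulo $M$, and let $C$ be the curve with function field
\begin{equation}\label{eq:cover}
\kk(B)(T),\qquad T^N=\prod_if_i^{\mu_i}.
\end{equation}

We have $\sum\mu_i\equiv0$ and $\mu_{-1}\equiv2\mu_0\pmod M$. So by \eqref{eq:degrees}, the product has pole order at $q$ equal to
\[
d\mu_0+\sum_i2(\deg(i)+1)\mu_i\equiv(d+4)\mu_0\pmod M.
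\]
Modulo any prime factor of $M$, the order of $2$ is a nontrivial divisor of $r$, so that prime exceeds $s$. Thus the pole order is prime to $N$. Hence $C\to B$ is cyclic of degree $N$ and totally ramified at a point $p$ over $q$.

We index the eigenspace of $T^j$ by $x=j\Delta\in G$, which fixes $\rho:G\to\ZZ/N$. This eigenspace contains a function with divisor $\sum_iu_i(x)\dv f_i$. So the points of $D_i$ have type $\theta_i=u_i$, and the points of $D_{\{i,j\}}$ have type $\theta_{\{i,j\}}=u_i+u_j$ modulo $1$. Moreover
\begin{equation}\label{eq:Lambda}
\Lambda(x)=\sum_{e\in E(x)}\kappa_e\eta,\qquad E(x):=\{\text{edges }\{i,j\}:u_i(x)+u_j(x)\ge1\}.
\end{equation}
By Lemma~\ref{lem:cover}, the semigroup
\[
\rS:=\rS(C,p)
\]
depends neither on $D_0\in\mathcal U$ nor on $\kk$. It has at least two gaps in each residue class modulo $N$, so its genus tends to infinity with $s$.

\begin{lem}\label{lem:distinct}
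The characters $\theta_m$ of $G$ are pairwise distinct, and $\theta_m+\theta_{m'}\ne0$ for all $m,m'$.
\end{lem}

\begin{proof}
Each difference or sum in question has the form $x\mapsto xy/M$, where $y\in\ZZ/M$ is a nonzero signed sum of at most four powers of $2$. Such a $y$ has a run of at least $r/8$ equal digits, so some $u_i(y)\in(0,1)$ is within $2^{-r/8}$ of an integer. If the character were trivial on $G$, then $\Delta u_i(y)$ would be an integer. This is impossible, since $\Delta<2^\lambda<2^{r/8}$.
\end{proof}

\begin{lem}\label{lem:spaced}
If the elements of $x$ are at mutual cyclic distance at least $3$, then $E(x)$ is the set of edges with both endpoints in $x$.
\end{lem}

\begin{proof}
We have $\frac12\le u_i(x)\le\frac47$ for $i\in x$, and $u_i(x)\le\frac27$ for $i\notin x$.
\end{proof}

\subsection{Ages}
Small ages are clustered near the multiples of $4\nu$, as follows.

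\begin{prop}\label{prop:age}
If $x\in G$ satisfies $h(x)\le H$ or $a(x)\le4\nu(H+1)$, then $|a(x)-4\nu h(x)|\le\nu/2$.
\end{prop}

\begin{proof}
Write $\ell=\ell(x)$ and $u_i=u_i(x)$. By \eqref{eq:degrees} we have $\sum_i\deg(i)u_i=2\nu h(x)+2u_0$, and therefore
\[
a(x)=4\nu h(x)+2\ell+(d+4)u_0-2|E(x)|.
\]
If $\{i,j\}\in E(x)$, then one endpoint, say $i$, lies in $x$. As $u_i\le1-2^{-\ell-1}$, we have $u_j\ge2^{-\ell-1}$, so $x$ meets $\{j-\ell,\dots,j\}$. Thus $|E(x)|\le\ell^2(\ell+1)$. Since $\nu=s^{13}$, it suffices to show that $\ell=O(s^4)$. This is clear if $h(x)\le H$.

Suppose $a(x)\le4\nu(H+1)$ and $x\ne0$. Put $z_k=(1+2^k)x$ and $\beta=2H+8$. Then
\[
\sum_{k=3}^{3\nu+2}\ell(z_k)=\sum_{\{i,j\}\in\Gamma_0}\fr{u_i+u_j}\le\frac{a(x)}2+5\nu+1\le\beta\nu.
\]
So at least $2\nu$ of these $3\nu$ values of $k$ satisfy $\ell(z_k)\le\beta$, and two such values are consecutive. Since $x=2z_k-z_{k+1}$, it follows that $x$ has at most $2\beta$ runs of ones.

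Suppose one of these runs has length at least $\beta+2$. Consider the window formed by its lowest $\beta+2$ positions and the zero below them. The digits of $2^kx$ are constant on this window for all but at most $4\beta(\beta+2)$ of the values of $k$. For each $k$ for which they are constant, Lemma~\ref{lem:run} gives $\ell(z_k)>\beta$. This is a contradiction, as $4\beta(\beta+2)<2\nu$. Hence $\ell\le2\beta(\beta+1)=O(s^4)$.
\end{proof}

\section{Recovering the cover from its semigroup}\label{sec:recovery}

Throughout this section, $(C',p')$ is an arbitrary pointed curve with Weierstrass semigroup $\rS$, and $L=\kk(C')$. The {\it class} of a nonzero function is the element $x\in G$ for which its pole order at $p'$ is congruent to $\rho(x)$ modulo $N$.

\subsection{The map to a curve of genus two}
We begin with a standard argument; compare \cite{Tor}. By Proposition~\ref{prop:age}, $a(x)>10$ for $x\ne0$. So every element of $\rS$ that is at most $10N$ is a multiple of $N$. Also $\rS\cap N\ZZ=N\cdot\{0,2,4,5,6,\dots\}$.

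Choose $X',Y'\in\OO(C'\setminus p')$ with pole orders $2N$ and $5N$. Every element of this ring with pole order less than $10N$ lies in $\kk[X']+\kk[X']Y'$. Hence $Y'$ satisfies a quadratic equation over $\kk(X')$. Since $2N\nmid5N$, we have $Y'\notin\kk(X')$. So $K:=\kk(X',Y')$ has index $N$ in $L$, and we obtain a map
\[
\pi:(C',p')\to(B',q')
\]
of degree $N$, totally ramified at $p'$. The semigroup of $(B',q')$ contains $2$ and $5$, and $N$ times it is contained in $\rS$. Thus $B'$ has genus two and $q'$ is a Weierstrass point. Note that $K$ does not depend on the choice of $X'$ and $Y'$.

The completions at $p'$ and $q'$ are $\widehat L=L\otimes_K\widehat K=\kk(\!(t)\!)$ and $\widehat K=\kk(\!(t^N)\!)$, for a suitable parameter $t$. Regard $\rho(x)$ as an integer in $[0,N)$, and set $\widehat L_x=\widehat K\,t^{-\rho(x)}$, so that $\widehat L=\bigoplus_x\widehat L_x$.

For a $K$-subspace $V\subset L$, let $\cl(V)\subset G$ be the set of classes of its nonzero elements. By density, $\widehat V=V\otimes_K\widehat K$ has the same set of classes. Elements of distinct classes are linearly independent, and the projection
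\begin{equation}\label{eq:projection}
\widehat V\longrightarrow\bigoplus_{x\in\cl(V)}\widehat L_x
\end{equation}
is injective. So \eqref{eq:projection} is an isomorphism, and $\dim V=|\cl(V)|$.

\begin{lem}\label{lem:filtration}
There are $K$-subspaces $V_0\subset\dots\subset V_H$ of $L$ such that $\cl(V_n)=G_n$, and $V_nV_{n'}\subset V_{n+n'}$ whenever $n+n'\le H$.
\end{lem}

\begin{proof}
For an integer $b\ge0$, let $V(b)$ be the $K$-span of $H^0(C',bNp')$. We claim that
\begin{equation}\label{eq:sandwich}
\{x:a(x)\le b-2\}\subset\cl(V(b))\subset\{x:a(x)\le b+4\}.
\end{equation}
The first inclusion follows from the formula for $\rS$ in Lemma~\ref{lem:cover}.

For the second, let $\mathcal V\subset\pi_*\OO(bNp')$ be the saturated subsheaf with generic fiber $V(b)$. It contains a trivial bundle with torsion quotient, and $H^1(\OO(3q'))=0$. Hence $H^1(\mathcal V(3q'))=0$, and $H^0(\mathcal V(4q'))$ surjects onto $\mathcal V(4q')/\mathcal V(3q')$. Any nonzero element of $V(b)$ can be scaled by $K^\times$ so that its pole order lies in the interval $((b+3)N,(b+4)N]$. By the surjectivity, some global section of $\mathcal V(4q')$ has the same pole order, which therefore belongs to $\rS$. Elements of $\rS$ of class $x$ are at least $Na(x)$. This proves \eqref{eq:sandwich}.

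By \eqref{eq:sandwich} and Proposition~\ref{prop:age}, for $n\le H$ both $V(4\nu n+\nu)$ and $V(4\nu n+2\nu)$ have set of classes $G_n$. So they are equal, and we call this space $V_n$. The last assertion follows from $V(b)V(b')\subset V(b+b')$.
\end{proof}

\subsection{The map is cyclic}

\begin{lem}\label{lem:monomial}
For $n\le12\lambda+1$ we have $\widehat V_n=\bigoplus_{x\in G_n}\widehat L_x$.
\end{lem}

\begin{proof}
For $x\in G_{12\lambda+1}$, let $g_x\in\widehat V_{h(x)}$ be the preimage of $t^{-\rho(x)}$ under \eqref{eq:projection}. Its leading term has class in $G_{h(x)}$, so that term is $t^{-\rho(x)}$. Thus
\[
g_x=t^{-\rho(x)}\Big(1+\sum_{j\ge1}\varphi_j(x)t^j\Big).
\]
Let $c_j$ be the class of $t^j$. By construction, $\varphi_j(x)=0$ whenever $x+c_j\in G_{h(x)}$. We must show that all the $\varphi_j$ vanish.

Otherwise, let $j$ be minimal with $\varphi_j\ne0$, and put $\varphi=\varphi_j$ and $c=c_j$. Then $c\ne0$, and condition (i) of Proposition~\ref{prop:rigid} holds. Take families $(x^\alpha)$ and $(y^\beta)$ as in (ii), with common sum $\sigma$, and let $n<H$ be the larger of $\sum h(x^\alpha)$ and $\sum h(y^\beta)$.

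Both $\prod g_{x^\alpha}$ and $\prod g_{y^\beta}$ lie in $\widehat V_n$. Multiply them by powers of $t^N$ so that each has leading term $t^{-\rho(\sigma)}$, and subtract. This gives an element
\[
\Big(\sum\varphi(x^\alpha)-\sum\varphi(y^\beta)\Big)t^{-\rho(\sigma)+j}+(\text{higher powers of }t)
\]
of $\widehat V_n$. The class $\sigma+c$ is not in $G_n$, so the displayed coefficient is zero. Thus (ii) holds, and Proposition~\ref{prop:rigid} gives $\varphi=0$, a contradiction.
\end{proof}

\begin{thm}\label{thm:cyclic}
The map $\pi:C'\to B'$ is a cyclic Galois cover.
\end{thm}

\begin{proof}
Let $\overline K$ be an algebraic closure of $\widehat K$. The $K$-embeddings of $L$ in $\overline K$ are given by $t\mapsto\zeta t$, where $\zeta$ runs over the group $\Theta$ of $N$-th roots of unity. The monodromy group $\mathcal G$ of $\pi$ permutes $\Theta$, and it contains all translations, which form the inertia group at $q'$.

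Identify $L\otimes_K\overline K$ with the space of functions $\Theta\to\overline K$. Then $\widehat L_x$ spans the line of the character $\chi_x(\zeta)=\zeta^{-\rho(x)}$. Call a subset $A\subset G$ {\it stable} if the $\kk$-span of $\{\chi_x:x\in A\}$ is preserved by $\mathcal G$.

Since $V_n$ is defined over $K$, the space of $\kk$-valued functions in $V_n\otimes_K\overline K$ is preserved by $\mathcal G$. So by Lemma~\ref{lem:monomial}, $G_n$ is stable for $n\le12\lambda+1$. Intersections of stable sets are stable. If $A$ is stable, then so is $2A$: apply to the values of functions an automorphism of $\kk$ that squares the elements of $\Theta$.

Let $\ell_0=\ell(\Delta)\le\lambda$, and let $A=G_{3\ell_0-1}=\{x\in G:\ell(x)<\ell_0\}$. For each position $j$, the set
\[
2^jG_{3\ell_0}=A\cup\{x\in G:\ell(x)=\ell_0,\ x_j=0\}
\]
is stable. Intersecting over the positions $j$ at which $\Delta$ has digit zero, we see that $A\cup\{\Delta\}$ is stable.

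Thus the permutation representation of $\mathcal G$ has a one-dimensional subquotient on which translations act as they do on $\chi_\Delta$. By Maschke's theorem it has a subrepresentation of the same kind, which can only be the line $\kk\chi_\Delta$. As $\Delta$ generates $G$, the character $\chi_\Delta$ is injective. So a permutation of $\Theta$ that multiplies $\chi_\Delta$ by a constant is a translation. Hence $\mathcal G$ is the group of translations.
\end{proof}

\subsection{The target and the branch divisor}
Lemma~\ref{lem:cover} now applies to $\pi$, with the same $\rho$. Write $a'$ and $\Lambda'$ for its invariants. Since $C$ and $C'$ have the same semigroup,
\begin{equation}\label{eq:same}
a'(x)=a(x)\quad\text{and}\quad\ep(\Lambda'(x))=\ep(\Lambda(x))\qquad\text{for all }x\in G.
\end{equation}
By Lemmas~\ref{lem:types} and \ref{lem:distinct}, the two covers have the same number of points of each nonzero type away from the marked points. So for each vertex or edge $m$, the points of $B'\setminus q'$ of type $\theta_m$ form a reduced divisor $D'_m$ with $\deg D'_m=\deg D_m$, and all other points of $B'\setminus q'$ have type zero. Put $\delta_m=[D'_m-(\deg D'_m)q']$.

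\begin{lem}\label{lem:relations}
We have $\delta_i=-\sum_{e\ni i}\delta_e$ for every vertex $i$, and $\Lambda'(x)=\sum_{e\in E(x)}\delta_e$ for every $x\in G$.
\end{lem}

\begin{proof}
Set $\gamma_i=\delta_i+\sum_{e\ni i}\delta_e$ and $\Phi(x)=\Lambda'(x)-\sum_{e\in E(x)}\delta_e$. For $e=\{i,j\}$, the number $\fr{\theta_e(x)}$ equals $u_i(x)+u_j(x)-1$ if $e\in E(x)$, and $u_i(x)+u_j(x)$ otherwise. So Lemma~\ref{lem:cover}(2) becomes
\begin{equation}\label{eq:Phi}
\Phi(x+y)-\Phi(x)-\Phi(y)=\sum_i\big(u_i(x)+u_i(y)-u_i(x+y)\big)\gamma_i.
\end{equation}
If $x\in G$ is scattered, then $E(x)=\emptyset$ by Lemma~\ref{lem:spaced}. In that case $\Lambda(x)=0$, so $\Lambda'(x)=0$ by \eqref{eq:same}, and hence $\Phi(x)=0$.

Given $i$, choose disjoint blocks $z_1,z_2$ of weight $-2^i$ whose union is scattered and contains no position close to $i$ or $i+1$. Then $x=\{i\}\sqcup z_1$, $y=\{i\}\sqcup z_2$ and $x+y=\{i+1\}\sqcup z_1\sqcup z_2$ are scattered. The coefficients on the right of \eqref{eq:Phi} lie in $\{0,1\}$ and add up to $\ell(x)+\ell(y)-\ell(x+y)=1$. The coefficient of $\gamma_i$ is $1$, so $\gamma_i=0$.

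Consequently $\Phi$ is a homomorphism. For each of the at most $\lambda$ positions $i\in\Delta$, choose a block $z_i$ of weight $-2^i$. We may arrange that these blocks are disjoint, and that their union is scattered and has no position close to an element of $\Delta$. Then
\[
\Delta=\sum_{i\in\Delta}(\{i\}\sqcup z_i)-\bigsqcup_{i\in\Delta}z_i
\]
expresses the generator $\Delta$ through scattered elements of $G$. So $\Phi=0$.
\end{proof}

\begin{prop}\label{prop:pin}
There is a unique isomorphism $(B',q')\to(B,q)$ that takes $\delta_m$ to $\kappa_m\eta$ for all $m$.
\end{prop}

\begin{proof}
Let $I$ be a set of at most four pairwise remote edges. Complete the set of their endpoints to an element $x\in G$ by adding a block with no position close to these endpoints. By Lemma~\ref{lem:spaced}, $E(x)=I$. So \eqref{eq:Lambda}, \eqref{eq:same} and Lemma~\ref{lem:relations} give
\begin{equation}\label{eq:test}
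\ep\Big(\sum_{e\in I}\delta_e\Big)=\ep\Big(\sum_{e\in I}\kappa_e\eta\Big).
\end{equation}
In particular, if the labels in $I$ add up to zero, then so do the classes $\delta_e$. By our choice of enumeration, this applies to any four or fewer edges whose indices lie within $4n_0+40$ of each other.

Write $\delta(n)$ for $\delta_e$ when $\kappa_e=n$. First, $\delta(-n)=-\delta(n)$ whenever both are defined. Next, let $n_0\le n,n'<3n_0$ with $|n-n'|\ge2$. The labels $n+1,\,-n,\,n',\,-n'-1$ show that $\delta(n+1)-\delta(n)=\delta(n'+1)-\delta(n')$. So all these differences equal one class $\eta'$, and $\delta(n)-n\eta'$ is constant for $n_0\le n\le3n_0$. The labels $n_0,\,n_0+1,\,-2n_0-1$ show that the constant is zero.

Using the labels $\alpha_j,-\alpha_{j-1},-\alpha_{j-2}$, we now get $\delta_e=\kappa_e\eta'$ for all edges by induction. Lemma~\ref{lem:relations} then gives $\delta_i=\kappa_i\eta'$ for all vertices.

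Finally, \eqref{eq:test} for the labels $n_0+n$ and $-n_0$ gives $\ep(n\eta')=\ep(n\eta)$ for $1\le n\le2n_0$. As $n_0\ge32$, we conclude by Proposition~\ref{prop:base}.
\end{proof}

\subsection{The moduli space}

\begin{thm}\label{thm:final}
The covers \eqref{eq:cover} define a bijective morphism $\mathcal U\to\MS$. In particular, $\MS$ is irreducible and rational of dimension $d$. If $d=0$, it is a single point, represented by a pointed curve defined over $\QQ$.
\end{thm}

\begin{proof}
As $D_0$ varies in $\mathcal U$, the branch points stay distinct and keep their types. So, locally on $\mathcal U$, the covers form a smooth family of pointed curves with semigroup $\rS$. This defines the morphism.

Given $(C',p')$ with semigroup $\rS$, identify $B'$ with $B$ by Proposition~\ref{prop:pin}. For $m\ne0$, the divisor $D'_m$ is effective of degree two and linearly equivalent to $D_m$, so $D'_m=D_m$. The remaining divisor $D'_0$ belongs to $\mathcal U$. By Lemma~\ref{lem:relations}, $\Lambda'$ is given by \eqref{eq:Lambda}. So by Lemma~\ref{lem:cover}(3), $(C',p')$ is the cover \eqref{eq:cover} attached to $D'_0$. This proves surjectivity.

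The subfield $K$, the types, and the identification of $B'$ with $B$ depend only on the isomorphism class of $(C',p')$. Hence so does $D'_0$, which proves injectivity. A bijective morphism of varieties is birational in characteristic zero. When $d=0$ all the $D_m$ are defined over $\QQ$, so the $f_i$ may be chosen in $\QQ(B)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Item (1) is immediate. Item (2) follows from Pinkham's theorem \cite[Thm.~13.9]{Pin}, which identifies $\MS$ with the quotient by $\mathbb G_m$ of the locus of smooth fibers in the negative-weight miniversal base.

For (3), tricanonical models of curves of genus $g$ are cut out by equations of bounded degree. So the existence and uniqueness of a pointed curve with semigroup $\rS$ is a first-order statement about algebraically closed fields. It holds in characteristic zero, and therefore in all sufficiently large characteristics.
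\end{proof}

\appendix

\section{A curve determined by a multiplication profile}\label{sec:appendix}

Here we prove Proposition~\ref{prop:base}. Write $B$ as $Y^2=f(X)$.

\subsection{The multiples of $\eta$}
Modulo $5$ we have
\[
f=X^5+2X^4+3X^3+3X^2+4X+1,\qquad f'=3X^3+4X^2+X+4.
\]
The remainder of $f$ on division by $f'$ is $4(X+1)$, and $f'(-1)=4$. So $f$ is separable modulo $5$. Hence $B$ has genus two and good reduction at $5$.

Consider the points
\[
P_1=(0,36),\quad P_4=(2,-8),\quad P_{10}=(3,-9),\quad P_{17}=(6,72),\quad P_{32}=(1,-7),
\]
and let $P_{-n}$ be the hyperelliptic conjugate of $P_n$. Direct expansion gives the following table.
\[
\begin{array}{l|l|l}
v_j & (v_j^2-f)/24 & \text{zeros of }Y-v_j\\ \hline
17X^2-48X+36 & X^4(X-2) & 4P_1+P_{-4}\\
13X^2-48X+36 & X^2(X-2)^2(X-3) & 2P_1+2P_4+P_{-10}\\
-5X^2+24X-36 & X(X-2)^2(X-3)(X-6) & P_{-1}+2P_4+P_{10}+P_{-17}\\
7X^2-36X+36 & X(X-1)(X-2)(X-3)(X-6) & P_1+P_4+P_{10}+P_{17}+P_{-32}
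\end{array}
\]
It follows that $[P_n-q]=n\eta$ for each of these points.

The distinct points $P_{17}$ and $P_{-32}$ have the same reduction modulo $5$. So $49\eta$ is a nonzero element of the kernel of reduction. At an odd prime of good reduction, this kernel contains no nonzero rational torsion point \cite[Appendix]{Katz}. Therefore $\eta$ has infinite order.

\subsection{Uniqueness}
Let $(B',q',\eta')$ be as in the proposition. There are points $P'_n$ with $[P'_n-q']=n\eta'$ for $\pm n\in\{1,4,10,17,32\}$. These ten points are distinct, and different from $q'$, because $n\eta'\ne0$ for $1\le n\le64$.

Write $B'$ as $Y^2=F(X)$, with $F$ monic of degree five and $q'$ at infinity. Let the distinct $X$-coordinates of $P'_1,P'_4,P'_{10},P'_{17}$ be $0,a,b,c$. The four divisors in the table, formed with the points $P'_n$, are linearly equivalent to $5q'$. So they are cut out by functions $Y-w_j(X)$ with $\deg w_j\le2$, and
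\[
F-w_1^2=X^4(X-a),\quad F-w_2^2=X^2(X-a)^2(X-b),\quad F-w_3^2=X(X-a)^2(X-b)(X-c).
\]

Both $Y-w_1$ and $Y-w_2$ vanish doubly at $P'_1$, so $w_1-w_2$ is a nonzero multiple of $X^2$. After a scaling $(X,Y)\mapsto(\tau^2X,\tau^5Y)$ we may assume $w_1-w_2=X^2$. Dividing $w_1^2-w_2^2$ by $X^2$, we find
\begin{equation}\label{eq:w2}
2w_2=(X-a)\big(ab-(a+b)X\big)-X^2.
\end{equation}

Comparing the second and third divisors gives $w_2-w_3=\alpha(X-a)^2$ and $w_2+w_3=\beta X(X-b)$ for constants $\alpha,\beta$. The product of these two equations gives $\alpha\beta=-c$. Their sum is a second expression for $2w_2$. Comparing it with \eqref{eq:w2} at $X=0$, in the coefficient of $X^2$, and at $X=a$, we get
\[
\alpha=-b,\qquad\beta=-(a+1),\qquad(a+1)(a-b)=a.
\]
Hence $b=a^2/(a+1)$ and $c=-a^2$, and $2w_3=b(X-a)^2-(a+1)X(X-b)$.

Comparing the third and fourth divisors gives $w_4-w_3=\alpha'(X-a)(X-b)$ and $w_4+w_3=\beta'X(X-c)$. Their difference is $2w_3$. Evaluating at $X=0$ and $X=a$ gives $\alpha'=-a$ and $\beta'=-1/(a+1)$. The coefficient of $X^2$ then gives
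\[
\frac{a^2}{a+1}-(a+1)=a-\frac1{a+1},\qquad\text{that is,}\qquad a(a+3)=0.
\]
So $a=-3$. This determines $b$, $w_2$, $F$ and $P'_1=(0,w_2(0))$. Thus all triples satisfying the hypothesis are isomorphic, and $(B,q,\eta)$ is one of them.

Finally, an automorphism of $(B,q)$ that fixes $\eta$ also fixes $P_1$ and $P_4$. It acts on $X$ by an affine map with two fixed points, hence trivially. It is not the hyperelliptic involution, since it fixes $P_1$. So it is the identity. \qed

\end{document}
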